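\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[2]{\|#1\|_{#2,\mathrm{ul}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Critical Density and Local Critical Mass for\\ Keller--Segel Systems in Large Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the classical Keller--Segel system
\[
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c),\qquad \gamma c_t-\Delta c+c=\rho,\qquad \gamma\in\{0,1\},
\]
on $\R^d$ or in a bounded domain with Neumann conditions, $d\geq2$. We prove global existence under purely local hypotheses, which allow arbitrarily large or infinite mass and data far from every steady state. First, a solution whose density stays below a number $b<1$ for a fixed time is global, and it is uniformly asymptotic to a solution of $h_t=\Delta(h-h^2/2)$. The waiting time does not depend on the size of the domain, it is the same for all convex domains, and the threshold $1$ is sharp. Second, every slowly varying density profile with supremum below $1$ is stable, uniformly in time, under perturbations that are small only in the uniformly local critical spaces. Third, in two dimensions the critical mass is a local quantity. In the plane or in a large domain, bounded data yield a global bounded solution whenever each disc of a fixed large radius carries mass at most $m<8\pi$, and at most $m/2$ at the boundary, whatever the total mass. The key step is a large-scale H\"older estimate that needs neither smallness nor a spectral gap.

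{\bf Keywords}: Chemotaxis, Keller--Segel model, global solutions, critical density, critical mass, large-scale regularity.
\end{abstract}

\section{Introduction}

The subject of this paper is the Keller--Segel system
\begin{equation}\label{KS}
\begin{cases}
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c), & x\in\Omega,\ t>0,\\
\gamma c_t-\Delta c+c=\rho, & x\in\Omega,\ t>0,\\
\partial_\nu\rho=\partial_\nu c=0, & x\in\partial\Omega,\ t>0,\\
\rho(\cdot,0)=\rho_0,\quad \gamma c(\cdot,0)=\gamma c_0, & x\in\Omega,
\end{cases}
\end{equation}
for a cell density $\rho$ and a signal $c$. Here $d\geq2$, $\gamma\in\{0,1\}$, and $\Omega$ is either $\R^d$ or a smooth bounded domain in $\R^d$. Throughout, $\rho_0\geq0$ is bounded and uniformly continuous, and $0\leq c_0\in W^{1,\infty}(\Omega)$.

The classical conditions that prevent blow-up involve the whole population. For $d=2$, solutions are global if the total mass is below $4\pi$ in a bounded domain \cite{NSY97}, or below $8\pi$ in the plane \cite{CC08,Miz13,NO16}, while larger masses can blow up \cite{Nag01,CC08}. For $d\geq3$ any mass can blow up \cite{Win13}, and global existence holds when $(\rho_0,\nabla c_0)$ is small in the scaling-invariant space $L^{d/2}(\Omega)\times L^d(\Omega)$ \cite{Cao15}; see also \cite{Win10}.

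The survey \cite[p.~1687]{BBTW15} asks about bounded solutions of large mass near a constant state $\rho=c\equiv M$. Jiang \cite{Jiang}, whose paper is our starting point, proved that this state is asymptotically stable in $L^{d/2}\times\dot W^{1,d}$ if $M<1+\lambda_1$, where $\lambda_1$ is the spectral gap of the Neumann Laplacian. He concluded that a population of any size avoids collapse if it is spread almost evenly over a large enough domain. However, the size of his admissible perturbations depends on $\Omega$, and the proof rests on $\lambda_1$, which tends to zero as $\Omega$ is dilated. On $\R^d$, constants $M<1$ are stable and constants $M>1$ are unstable. This is due to Cygan, Karch, Krawczyk and Wakui \cite{CKKW21} for $\gamma=0$ and perturbations small in $L^p(\R^d)$, $d/2<p<d$, and to Ahn, Kim and Kim \cite{AKK26} for $\gamma=1$ and Sobolev perturbations whose Fourier transforms are small in $L^1$. The case $M=1$ is treated in \cite{AKK26,MWY26}. All of these results require the data to be close to one constant, in a norm taken over the whole domain. For data that do not decay there is a local existence theory \cite{CKKW21,Win23}, but we know of no corresponding stability theorem for $d\geq2$, even near $M=0$.

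Since the signal degrades, cells interact only over distances of order one. One therefore expects collapse to be decided by local quantities, and not by the total mass or the volume of $\Omega$. If $\rho$ varies slowly, then $c\approx\rho$, and \eqref{KS} formally reduces to
\begin{equation}\label{PM}
h_t=\Delta\Big(h-\frac{h^2}{2}\Big)=\nabla\cdot\big((1-h)\nabla h\big)\quad\text{in }\Omega,\qquad \partial_\nu h=0\quad\text{on }\partial\Omega.
\end{equation}
This equation is a familiar local limit of aggregation models (see, e.g., \cite{CGK}), and it is parabolic exactly when $h<1$. The difficulty is that \eqref{PM} has a maximum principle and \eqref{KS} does not. With an unlimited supply of cells and unlimited time, small violations of the maximum principle might add up and start a collapse somewhere. We show that they do not.

Our constants depend on $\Omega$ only through its shape, which we measure as follows. Let $|x-y|_\Omega$ be the geodesic distance in $\overline\Omega$, let $B(x,r)$ be its balls and $V(x,r)$ their volumes, and let $p_t(x,y)$ be the Neumann heat kernel. Given $\Lambda\geq1$, we call $\Omega$ \emph{$\Lambda$-regular} if for all $x,y\in\overline\Omega$, $0<r\leq r'$, $t>0$ and $f\in H^1(B(x,2r))$,
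\begin{gather}
V(x,r')\leq\Lambda(r'/r)^dV(x,r),\qquad
\inf_{k\in\R}\int_{B(x,r)}|f-k|^2\leq\Lambda r^2\int_{B(x,2r)}|\nabla f|^2,\label{DP}\\
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\leq\frac{\Lambda}{V(x,\sqrt t)}\exp\Big(-\frac{|x-y|_\Omega^2}{\Lambda t}\Big).\label{HK}
\end{gather}
Every smooth bounded domain is $\Lambda$-regular for some $\Lambda$, and all its dilates share the same $\Lambda$. Moreover, a single $\Lambda=\Lambda(d)$ serves for $\R^d$ and for all smooth bounded convex domains (Lemma \ref{lmreg}). The uniformly local norms are
\[
\ul{f}{q}=\sup_{x\in\Omega}\Big(\frac1{V(x,1)}\int_{B(x,1)}|f|^q\Big)^{1/q}.
\]

Our first result contains no smallness assumption.

\begin{theorem}\label{TH1}
Let $\Omega$ be $\Lambda$-regular and $0<b<b'<1$. There are $T_0,C,\sigma>0$, depending only on $d,\Lambda,b,b'$, with the following property. Suppose that $\gamma c_0\leq2$, and that the solution of \eqref{KS} exists and satisfies $\rho\leq b$ on $\Omega\times[0,T_0]$. Then it is global, $\rho\leq b'$ on $\Omega\times[0,\infty)$, and for $t\geq1$ and $x,y\in\Omega$,
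\begin{equation}\label{main}
|\rho(x,t)-\rho(y,t)|\leq C\Big(\frac{1+|x-y|_\Omega}{\sqrt t}\Big)^{\sigma},\qquad
\|\rho(t)-h(t)\|_\infty\leq Ct^{-\sigma/2},
\end{equation}
where $h$ solves \eqref{PM} with $h(0)=\rho_0$.

If $\Omega$ is bounded, then $\rho$ and $c$ converge uniformly and exponentially to the mean of $\rho_0$. If $\Omega=\R^d$ and the averages of $\rho_0$ over $B(x,r)$ tend to a number $M$ as $r\to\infty$, uniformly in $x$, then $\|\rho(t)-M\|_\infty\to0$.
\end{theorem}

The bound on $c_0$ only fixes the origin of time: as long as $\rho\leq1$, we have $c\leq2$ for $t\geq\log(1+\|c_0\|_\infty)$. The next two theorems impose conditions on the initial data alone.

\begin{theorem}\label{TH2}
Let $\Omega$ be $\Lambda$-regular, $0<b<1$, $K\geq1$ and $\delta>0$. There is $\eps>0$, depending only on $d,\Lambda,b,K,\delta$, with the following property. Let $h_0$ be uniformly continuous and suppose that
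\begin{equation}\label{small}
\begin{gathered}
0\leq h_0\leq b,\qquad |h_0(x)-h_0(y)|\leq\eps\quad\text{whenever }|x-y|_\Omega\leq1,\\
\ul{\rho_0-h_0}{d/2}+\gamma\ul{\nabla c_0}{d}\leq\eps,\qquad \gamma\ul{c_0}{1}\leq K.
\end{gathered}
\end{equation}
Then the solution of \eqref{KS} is global and bounded, Theorem \ref{TH1} applies to it from some time on, and
\[
\sup_{t\geq1}\|\rho(t)-h(t)\|_\infty\leq\delta,
\]
where $h$ solves \eqref{PM} with $h(0)=h_0$.
\end{theorem}

\begin{theorem}\label{TH3}
Let $d=2$, let $\Omega_0$ be $\R^2$ or a smooth bounded domain, and let $0<m<8\pi$ and $K\geq1$. There is $L=L(\Omega_0,m,K)$ with the following property. Let $\Omega=R\,\Omega_0$ with $R\geq L$, and suppose that $\|\rho_0\|_\infty+\gamma\|c_0\|_{W^{1,\infty}}\leq K$ and
\[
\int_{B(x,L)}\rho_0\leq m\quad\text{for all }x\in\Omega,\qquad
\int_{B(x,L)}\rho_0\leq\frac m2\quad\text{for all }x\in\partial\Omega.
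\]
Then the solution of \eqref{KS} is global and bounded, and Theorem \ref{TH1} applies to it from some time on. In particular, if $\Omega$ is bounded, the solution converges to the constant state.
\end{theorem}

For $h_0\equiv M<1$, Theorem \ref{TH2} gives stability in the critical spaces of \cite{Jiang}, with smallness required only on each unit ball and with a threshold independent of the size of $\Omega$. On $\R^d$ it gives stability under bounded perturbations without any decay. It also covers data far from all constants. Let $H\in C(\overline{\Omega}_0)$ be any profile on a smooth bounded domain with $0\leq H<1$, and let $\tilde H\geq0$ be Lipschitz. For large $R$, the data $\rho_0=H(\cdot/R)$, $c_0=\tilde H(\cdot/R)$ on $R\,\Omega_0$ satisfy \eqref{small}. Hence they produce global solutions, and \eqref{PM} is the macroscopic limit of \eqref{KS}, uniformly in space and time. In Theorem \ref{TH3} the density may be large, and the total mass may be proportional to $|\Omega|$ or infinite.

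The density threshold $1$ is sharp. Theorem \ref{TH1} fails for every $b>1$, and in Theorem \ref{TH2} convergence to the mean fails already for $b=1$ (Proposition \ref{sharp}). This concerns the conclusions as stated; we prove no blow-up result, and we do not address the question of \cite{BBTW15} for $M\geq1+\lambda_1$. The number $8\pi$ in Theorem \ref{TH3} cannot be increased, since for $\gamma=0$ and $\Omega=\R^2$ concentrated data of any larger mass blow up \cite{CC08}.

Our method does not linearize \eqref{KS}. We first find an energy identity for the pair $(\rho,\rho-c)$ which is coercive whenever $\sup\rho<1$. We then compare $\rho$ with a solution of \eqref{PM}, using a weighted form of the classical $H^{-1}$ method for nonlinear diffusion (see \cite{Vaz07}). At scale $r$ the relative error is $O(r^{-1/2})$. As a result, $\rho$ inherits the Nash--Moser regularity of \eqref{PM} down to the interaction length. This way of transferring regularity from a limit equation comes from homogenization, where it is due to Avellaneda and Lin \cite{AL87} and, in the quantitative form used here, to Armstrong and Smart \cite{AS16}. The resulting modulus of continuity turns the mean-square comparison into a pointwise one, and this restores the maximum principle up to an error $O(t^{-\sigma/2})$.

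Section 2 collects the standard tools. Section 3 contains the main a priori estimates. Theorems \ref{TH1} and \ref{TH2} are proved in Section 4, and Theorem \ref{TH3} in Section 5.

\section{Preliminaries}

We begin with the examples of regular domains.

\begin{lemma}\label{lmreg}
The property of being $\Lambda$-regular is invariant under dilations. Every smooth bounded domain has it for some $\Lambda$. For $\R^d$ and for smooth bounded convex domains, $\Lambda$ can be taken to depend only on $d$.
\end{lemma}

\begin{proof}
The invariance is immediate. In a smooth bounded domain the geodesic and Euclidean distances are equivalent, and \eqref{DP} follows by flattening the boundary for small radii and by a finite covering for the others. Estimate \eqref{HK} is classical for $t\leq1$ \cite{EI70}, and for $t\geq1$ it follows from the exponential decay in \cite[Lemma 1.3]{Win10}.

In a convex domain the balls are convex, which gives \eqref{DP} with a dimensional constant. The bound on $p_t$ is that of Li and Yau \cite{LY86}. The bound on $\nabla_xp_t$ follows from it by applying the inequality $2t|\nabla e^{t\Delta}f|^2\leq e^{t\Delta}(f^2)$, valid on convex domains, to $f=p_t(\cdot,y)$; see also \cite{WY13}.
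\end{proof}

From now on $\Omega$ is $\Lambda$-regular. We write $G_t$ for any of the operators $e^{t\Delta}$, $\sqrt t\,\nabla e^{t\Delta}$ and $\sqrt t\,e^{t\Delta}\nabla\cdot$, where the last one has kernel $-\sqrt t\,\nabla_yp_t(x,y)$.

\begin{lemma}\label{lmG}
There is $C=C(d,\Lambda)$ such that for all $t>0$,
\[
\|G_tf\|_\infty\leq C\|f\|_\infty,\qquad \|G_tf\|_\infty\leq C(1+t^{-1})\ul{f}{d/2},\qquad \ul{G_tf}{d/2}\leq C\ul{f}{d/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{DP}, \eqref{HK} and the symmetry of $p_t$,
\begin{equation}\label{annuli}
|G_tf(x)|\leq C\sum_{k\geq0}\frac{4^{-k}}{V(x,2^k\sqrt t)}\int_{B(x,2^k\sqrt t)}|f|.
\end{equation}
The average of $|f|^q$ over a ball of radius $r$ is at most $C(1+r^{-d})\ul{f}{q}^q$. This follows from \eqref{DP} for $r\leq1$, and by covering with unit balls for $r\geq1$. We obtain the first two bounds, and the third for $t\geq1$. For $t\leq1$, split $f$ into its parts inside and outside $B(x,2)$. The first part is handled by the $L^{d/2}$-boundedness of $G_t$ (Schur's test). For the second part, at points of $B(x,1)$, only balls of radius at least $1$ contribute to \eqref{annuli}.
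\end{proof}

Solutions of \eqref{KS} obey the variation-of-constants formulas
\begin{gather}
\rho(t)=e^{t\Delta}\rho_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(\rho\nabla c)(s)\,ds,\label{Drho}\\
c(t)=e^{t(\Delta-1)}c_0+\int_0^te^{(t-s)(\Delta-1)}\rho(s)\,ds\quad(\gamma=1),\qquad
c(t)=\int_0^\infty e^{s(\Delta-1)}\rho(t)\,ds\quad(\gamma=0).\label{Dc}
\end{gather}
The usual contraction argument, based on the first bound of Lemma \ref{lmG}, gives the following local theory; cf.\ \cite{BBTW15,CKKW21,Win23}.

\begin{lemma}[Local well-posedness]\label{lmloc}
Problem \eqref{KS} has a unique maximal solution with $\rho\in C([0,T_{\max});L^\infty)$ and $c\in L^\infty_{\rm loc}([0,T_{\max});W^{1,\infty})$. It is nonnegative and smooth for $t>0$, with derivatives bounded on compact subintervals of $(0,T_{\max})$. If $T_{\max}<\infty$, then $\rho$ is unbounded. If $\|\rho_0\|_\infty+\gamma\|c_0\|_{W^{1,\infty}}\leq K$, there are $t_K\in(0,1]$ and $K'$, depending only on $d,\Lambda,K$, such that $T_{\max}>t_K$ and $\|\rho\|_\infty+\|c\|_{W^{1,\infty}}\leq K'$ on $[0,t_K]$.
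\end{lemma}

If $h_0$ is uniformly continuous with values in $[0,b]$, $b<1$, then \eqref{PM} is uniformly parabolic. It has a unique global solution with values in $[0,b]$, continuous up to $t=0$ and smooth for $t>0$ \cite{Vaz07}. We apply to it the Nash--Moser theorem, whose constants depend on the domain only through \eqref{DP} \cite{Stu96,LSC}.

\begin{lemma}\label{lmNash}
Let $z$ be a continuous weak solution of $z_s=\nabla\cdot(a\nabla z)$ in $Q=B(x,r)\times(t-r^2/2,t]$, with zero flux through $\partial\Omega$, where $a$ is measurable and $0<1-b\leq a\leq1$. There are $\alpha_0\in(0,1)$ and $C$, depending only on $d,\Lambda,b$, such that for $y\in B(x,r/2)$ and $s\in[t-r^2/4,t]$,
\[
|z(x,t)|\leq CA,\qquad |z(y,s)-z(x,t)|\leq CA\Big(\frac{|x-y|_\Omega+\sqrt{t-s}}{r}\Big)^{\alpha_0},\qquad\text{where } A^2=\frac1{|Q|}\iint_Qz^2.
\]
\end{lemma}

\section{Decay Properties of Solutions below the Critical Density}

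In this section $(\rho,c)$ is a solution on $[0,T]$ that satisfies
\begin{equation}\label{standing}
0\leq\rho\leq b<1,\qquad 0\leq c\leq2,
\end{equation}
and all constants depend only on $d,\Lambda,b$. By \eqref{Dc} and Lemma \ref{lmG}, $\|\nabla c(t)\|_\infty\leq C$ for $t\geq1/2$. We fix $x\in\Omega$ and set
\[
w=\rho-c,\qquad \eta_r(y)=e^{-|x-y|_\Omega/r},\qquad \av{f}_r=\int_\Omega f\eta_r\Big/\int_\Omega\eta_r.
\]
Note that $|\nabla\eta_r|\leq\eta_r/r$. By \eqref{DP}, $\int\eta_r$ is comparable to $V(x,r)$, so that
\begin{equation}\label{scales}
\av{f}_{\theta r}\leq C\theta^{-d}\av{f}_r\qquad\text{for }f\geq0,\ 0<\theta\leq1.
\end{equation}

\subsection{Energy and comparison estimates}

The first lemma is the coercivity property on which the rest depends.

\begin{lemma}\label{lmenergy}
Let $M\in\R$, $u=\rho-M$ and $r>0$. Then
\begin{equation}\label{energy}
\frac{d}{dt}\av{u^2+\gamma w^2}_r+\frac{1-b}{2}\av{w^2+|\nabla\rho|^2+|\nabla w|^2}_r\leq\frac{C}{r^2}\av{u^2+w^2}_r.
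\end{equation}
\end{lemma}

\begin{proof}
Put $J=\nabla\rho-\rho\nabla c=(1-\rho)\nabla\rho+\rho\nabla w$. Since $\gamma c_t=\Delta c+w$, the system reads
\[
u_t=\nabla\cdot J,\qquad \gamma w_t+w=\nabla\cdot(\gamma J-\nabla c).
\]
We test these equations with $u\eta_r$ and $w\eta_r$ and add the results:
\begin{equation}\label{identity}
\frac12\frac d{dt}\int(u^2+\gamma w^2)\eta_r+\int(w^2+\mathcal Q)\eta_r=-\int\big(uJ+w(\gamma J-\nabla c)\big)\cdot\nabla\eta_r,
\end{equation}
where $\mathcal Q=J\cdot\nabla\rho+(\gamma J-\nabla c)\cdot\nabla w$. Inserting $\nabla c=\nabla\rho-\nabla w$ gives
\[
\mathcal Q=\begin{cases}(1-\rho)|\nabla\rho|^2+(1+\rho)|\nabla w|^2,&\gamma=1,\\
(1-\rho)\big(|\nabla\rho|^2-\nabla\rho\cdot\nabla w\big)+|\nabla w|^2,&\gamma=0.\end{cases}
\]
In both cases $\mathcal Q\geq\frac{1-b}2(|\nabla\rho|^2+|\nabla w|^2)$. The right-hand side of \eqref{identity} is at most $Cr^{-1}\int(|u|+|w|)(|\nabla\rho|+|\nabla w|)\eta_r$, and Young's inequality yields \eqref{energy}.
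\end{proof}

Next we compare $\rho$ with solutions of \eqref{PM}. For $r>0$ define the Neumann resolvent
\[
S_r=(1-\ell^2\Delta)^{-1}=\ell^{-2}\int_0^\infty e^{-s/\ell^2}e^{s\Delta}\,ds,\qquad \ell=r/\sqrt\Lambda.
\]
It is a contraction on $L^\infty$, and $\ell\|\nabla S_rf\|_\infty\leq C\|f\|_\infty$ by Lemma \ref{lmG}.

\begin{lemma}\label{lmcomp}
Let $r\geq1$ and $0\leq t_1<t_2\leq T$ with $t_2-t_1\leq r^2$. If $h$ solves \eqref{PM} on $[t_1,t_2]$ and $0\leq h\leq b$, then
\[
\frac1{r^2}\int_{t_1}^{t_2}\av{(\rho-h)^2}_r\,ds\leq C\|S_r(\rho-h)(t_1)\|_\infty+\frac Cr\int_{t_1}^{t_2}\av{w^2+|\nabla c|^2}_r\,ds.
\]
\end{lemma}

\begin{proof}
We drop the index $r$.

\textbf{Step 1.} We need two weighted bounds for $S$. Introduce the scalar product $(\varphi,\psi)_*=\av{\varphi\psi+\ell^2\nabla\varphi\cdot\nabla\psi}$. If $\varphi=Sf$, an integration by parts gives
\begin{equation}\label{pair}
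(\varphi,\psi)_*=\av{(f+k)\psi},\qquad k=-\ell^2\nabla\varphi\cdot\nabla\eta/\eta,\qquad |k|\leq\ell|\nabla\varphi|.
\end{equation}
Taking $\psi=\varphi$ and using $\av{|k\varphi|}\leq\frac12\|\varphi\|_*^2$, we find
\begin{equation}\label{S2}
\|Sf\|_*^2\leq2\av{|f||Sf|},\qquad\text{and hence}\qquad \|Sf\|_*\leq2\av{f^2}^{1/2}.
\end{equation}
Next, with $D=|y-z|_\Omega$ we have $\eta(z)\leq e^{D/r}\eta(y)$ and $D/r\leq D^2/(2\Lambda s)+s/(2\ell^2)$. Therefore \eqref{DP} and \eqref{HK} give
\[
\int_\Omega|\nabla_yp_s(y,z)|\,\eta(z)\,dz\leq Cs^{-1/2}e^{s/(2\ell^2)}\eta(y).
\]
Integrating against $\ell^{-2}e^{-s/\ell^2}ds$, we obtain for bounded vector fields $F$ tangent to $\partial\Omega$ that
\begin{equation}\label{S1}
\av{|S\nabla\cdot F|}\leq C\ell^{-1}\av{|F|}.
\end{equation}

\textbf{Step 2.} Let $f=\rho-h$ and $\varphi=Sf$. Since $\rho\nabla c=\nabla(c^2/2)+w\nabla c$,
\[
f_t=\Delta P-\nabla\cdot(w\nabla c),\qquad
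P=\rho-\frac{c^2}2-h+\frac{h^2}2=\Big(1-\frac{\rho+h}2\Big)f+\frac{\rho+c}2\,w.
\]
As $\partial_\nu P=0$, we have $\varphi_t=\ell^{-2}(SP-P)-S\nabla\cdot(w\nabla c)$. By \eqref{pair},
\[
\frac12\frac d{dt}\|\varphi\|_*^2+\ell^{-2}\av{fP}=\ell^{-2}\big((\varphi,SP)_*-\av{kP}\big)-\av{(f+k)\,S\nabla\cdot(w\nabla c)}.
\]
Here $fP\geq(1-b)f^2-2|fw|$ and $|P|\leq|f|+2|w|$. By \eqref{S2}, the first term on the right is at most $3\ell^{-2}\|\varphi\|_*\av{P^2}^{1/2}$. For the last term we use $|f|\leq1$, which gives $|f+k|\leq C$, together with \eqref{S1}. Young's inequality now yields
\[
\frac d{dt}\|\varphi\|_*^2+\frac{1-b}{\ell^2}\av{f^2}\leq\frac C{\ell^2}\big(\|\varphi\|_*^2+\av{w^2}\big)+\frac C\ell\av{|w||\nabla c|}.
\]
The time interval has length at most $\Lambda\ell^2$, and $\|\varphi(t_1)\|_*^2\leq2\|\varphi(t_1)\|_\infty$ by \eqref{S2}. Gronwall's inequality completes the proof.
\end{proof}

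\subsection{Large-scale regularity}

Fix $t\in[1,T]$ and put $\bar r=\sqrt t$. For $1\leq r\leq\bar r$ define a space-time average and an excess by
\[
[f]_r=\frac1{r^2}\int_{t-r^2}^t\av{f}_r\,ds,\qquad M_r=[\rho]_r,\qquad E(r)^2=\big[(\rho-M_r)^2+w^2\big]_r.
\]
The constant $M_r$ minimizes $M\mapsto[(\rho-M)^2]_r$. Hence \eqref{scales} gives
\begin{equation}\label{Ecomp}
E(\theta r)+|M_{\theta r}-M_r|\leq C\theta^{-(d+2)/2}E(r)\qquad\text{for }1/r\leq\theta\leq1.
\end{equation}
There is a time in $[t-r^2,t-r^2/2]$ at which $\av{(\rho-M_r)^2+w^2}_r\leq2E(r)^2$. Integrating \eqref{energy} from that time, we get
\begin{equation}\label{Cacc}
\sup_{[t-r^2/2,\,t]}\av{(\rho-M_r)^2}_r+\int_{t-r^2/2}^t\av{w^2+|\nabla c|^2}_r\,ds\leq CE(r)^2.
\end{equation}

\begin{lemma}\label{lmexcess}
Let $\alpha=\alpha_0/2$. Then $E(r)\leq C(r/\bar r)^\alpha$ for $1\leq r\leq\bar r$.
\end{lemma}

\begin{proof}
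Let $1/r\leq\theta\leq1/2$ and write $E=E(r)$. Let $h$ be the solution of \eqref{PM} that equals $\rho$ at time $t-r^2/2$. By Lemma \ref{lmcomp} and \eqref{Cacc},
\begin{equation}\label{close}
\frac1{r^2}\int_{t-r^2/2}^t\av{(\rho-h)^2+w^2}_r\,ds\leq\frac{CE^2}{r},\qquad\text{and so}\qquad
\frac1{r^2}\int_{t-r^2/2}^t\av{(h-M_r)^2}_r\,ds\leq CE^2.
\end{equation}
Thus Lemma \ref{lmNash} applies to $z=h-M_r$, with $a=1-h$ and $A\leq CE$. Put $M'=h(x,t)$, so that $|M'-M_r|\leq CE$.

By the H\"older estimate, the ball $B(x,r/2)$ contributes at most $C\theta^{2\alpha_0}E^2$ to $[(h-M')^2]_{\theta r}$. Outside this ball $\eta_{\theta r}\leq2e^{-1/(2\theta)}\eta_r$. So by \eqref{close} the exterior contributes at most $C\theta^{-d-2}e^{-1/(2\theta)}E^2\leq C\theta^{2\alpha_0}E^2$. With \eqref{scales} and the first bound in \eqref{close} we arrive at
\[
E(\theta r)^2\leq\big[2(h-M')^2+2(\rho-h)^2+w^2\big]_{\theta r}\leq C\Big(\theta^{2\alpha_0}+\frac{\theta^{-d-2}}r\Big)E(r)^2.
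\]
Choose first $\theta$ small and then $r_0\geq1/\theta$ large, so that $E(\theta r)\leq\theta^\alpha E(r)$ for $r_0\leq r\leq\bar r$. We iterate this from $E(\bar r)\leq3$. The intermediate radii, and those below $r_0$, are covered by \eqref{Ecomp}.
\end{proof}

We can now prove the main a priori estimate.

\begin{proposition}\label{key}
There are $C,\sigma>0$, depending only on $d,\Lambda,b$, such that under \eqref{standing}, for $1\leq t\leq T$ and $x,y\in\Omega$,
\begin{equation}\label{modulus}
|\rho(x,t)-\rho(y,t)|\leq C\Big(\frac{1+|x-y|_\Omega}{\sqrt t}\Big)^\sigma.
\end{equation}
Moreover, if $h$ solves \eqref{PM} with $h(0)=h_0$ and $0\leq h_0\leq b$, then
\begin{equation}\label{shadow}
\|\rho(t)-h(t)\|_\infty\leq C\Big(t^{-1/2}+\|S_{\sqrt t}\,(\rho_0-h_0)\|_\infty\Big)^\sigma.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We pass from averages to point values. The flux $\rho\nabla c$ is bounded on $[1/2,T]$. Hence \eqref{Drho}, started at time $t-s$, gives for every constant $M$
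\begin{equation}\label{point}
|\rho(x,t)-M|\leq\big|e^{s\Delta}(\rho(t-s)-M)(x)\big|+C\sqrt s\leq Cs^{-d/2}\av{|\rho(t-s)-M|}_1+C\sqrt s
\end{equation}
for $0<s\leq1/2$. Take $M=M_1$. By \eqref{Cacc} and Lemma \ref{lmexcess}, the average on the right is at most $C\bar r^{-\alpha}$. With $\beta=\alpha/(d+1)$ and $s=\frac12\bar r^{-2\beta}$ we get $|\rho(x,t)-M_1|\leq C\bar r^{-\beta}$. Summing \eqref{Ecomp} over dyadic radii gives $|M_r-M_1|\leq C(r/\bar r)^\alpha$. Thus
\begin{equation}\label{pointM}
|\rho(x,t)-M_r|\leq C(r/\bar r)^\beta\qquad\text{for }1\leq r\leq\bar r.
\end{equation}

\textbf{Step 2.} Let $r=1+|x-y|_\Omega$. If $r>\bar r$, then \eqref{modulus} is trivial. Otherwise the weights $\eta_r$ centered at $x$ and at $y$ differ by a factor of at most $e$, so the two corresponding means $M_r$ differ by at most $CE(r)$. Applying \eqref{pointM} at both points gives \eqref{modulus} for any $\sigma\leq\beta$.

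\textbf{Step 3.} Put $\kappa=\bar r^{-1}+\|S_{\bar r}(\rho_0-h_0)\|_\infty$. We may assume $\kappa\leq1$. Integrating \eqref{energy} over $[0,t]$ with $M=0$ and $r=\bar r$ gives $\int_0^t\av{w^2+|\nabla c|^2}_{\bar r}\,ds\leq C$. By Lemma \ref{lmcomp}, $[(\rho-h)^2]_{\bar r}\leq C\kappa$. On the other hand, Lemma \ref{lmNash} and the bound $0\leq h\leq1$ show that
\[
|h(y,s)-h(x,t)|\leq C\Big(\frac{|x-y|_\Omega+\sqrt{t-s}}{\bar r}\Big)^{\alpha_0}\qquad\text{for all }y\in\Omega,\ 0\leq s\leq t.
\]
Hence $|h(x,t)-[h]_r|\leq C(r/\bar r)^{\alpha_0}$. Using this and \eqref{pointM} with $r=\theta\bar r$, we obtain
\[
|\rho(x,t)-h(x,t)|\leq C\theta^\beta+\big[(\rho-h)^2\big]_{\theta\bar r}^{1/2}\leq C\theta^\beta+C\theta^{-(d+2)/2}\kappa^{1/2}\qquad\text{for }1/\bar r\leq\theta\leq1.
\]
The choice $\theta=\kappa^{1/(2d+4)}$ is admissible and gives \eqref{shadow} with $\sigma=\beta/(2d+4)$.
\end{proof}

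\begin{remark}
Letting the initial time tend to $-\infty$ in \eqref{modulus} and \eqref{Dc} gives a Liouville theorem: a bounded nonnegative solution on $\R^d\times(-\infty,0]$ with $\sup\rho<1$ is constant.
\end{remark}

\section{Proof of Theorem \ref{TH1} and Theorem \ref{TH2}}

\begin{proof}[Proof of Theorem \ref{TH1}]
Let $C,\sigma$ be given by Proposition \ref{key} with $b'$ in place of $b$. Choose $T_0\geq1$ such that $CT_0^{-\sigma/2}\leq(b'-b)/2$, and set
\[
T^*=\sup\{T<T_{\max}:\ \rho\leq b'\text{ on }\Omega\times[0,T]\}.
\]
By \eqref{Dc}, $c\leq2$ on $[0,T^*)$. The solution $h$ of \eqref{PM} with $h(0)=\rho_0$ satisfies $h\leq b$, so \eqref{shadow} gives
\[
\rho(\cdot,t)\leq b+Ct^{-\sigma/2}\leq\frac{b+b'}2\qquad\text{for }T_0\leq t<T^*.
\]
For $t\leq T_0$ we have $\rho\leq b$ by assumption. By continuity $T^*=T_{\max}$, and by Lemma \ref{lmloc} $T_{\max}=\infty$. Proposition \ref{key} now gives \eqref{main}.

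Let $\Omega$ be bounded and let $M$ be the mean of $\rho_0$. Identity \eqref{identity} with the weight $1$, together with Poincar\'e's inequality, gives
\[
\frac d{dt}\int_\Omega\big((\rho-M)^2+\gamma w^2\big)+\mu\int_\Omega\big((\rho-M)^2+\gamma w^2\big)\leq0,\qquad \mu=\min\{(1-b')\lambda_1,2\}.
\]
Taking $s=\frac12e^{-\mu t/(d+1)}$ in \eqref{point}, we get $\|\rho(t)-M\|_\infty\leq C_\Omega e^{-\mu t/(2d+2)}$. By \eqref{Dc}, $c$ also converges exponentially.

Finally let $\Omega=\R^d$. The kernel of $S_r$ is the dilate by $r$ of a fixed radially decreasing probability density, so $S_r$ is a mixture of averages over balls. If those averages of $\rho_0$ tend to $M$ uniformly, then $\|S_r(\rho_0-M)\|_\infty\to0$ as $r\to\infty$. We conclude by applying \eqref{shadow} with $h\equiv M$.
\end{proof}

For Theorem \ref{TH2} it remains to control the solution on a time interval of fixed length. This is an argument of Kato's type in uniformly local norms.

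\begin{lemma}\label{lmshort}
For each $T\geq1$ there are $\eps_T,C_T>0$, depending only on $d,\Lambda,b,T$, such that \eqref{small} with $\eps\leq\eps_T$ implies $T_{\max}>T$ and, for $1\leq t\leq T$,
\[
\|\rho(t)-h_0\|_\infty+\|h(t)-h_0\|_\infty\leq C_T\eps,\qquad \|c(t)\|_\infty\leq C_0Ke^{-t}+b+C_T\eps.
\]
Here $C_0$ depends only on $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $T$, and $t\leq T$, $t<T_{\max}$. Since $|h_0(x)-h_0(y)|\leq\eps(1+|x-y|_\Omega)$, estimate \eqref{HK} gives $|\nabla e^{s\Delta}h_0|\leq C\eps$ for all $s\geq1$. It also shows that $g(t)=e^{(t+1)\Delta}h_0$ satisfies $|g(t)-h_0|\leq C\eps$. Clearly $0\leq g\leq b$. Set
\[
u=\rho-g,\qquad N_t(f)=\ul{f}{d/2}+t\|f\|_\infty,\qquad X(t)=\sup_{s\leq t}N_s(u(s)).
\]
Then $X$ is continuous and $X(0)\leq C\eps$. Treating the cases $s\geq t/2$ and $s<t/2$ separately, we deduce from Lemma \ref{lmG} that
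\begin{equation}\label{Nt}
N_t(G_{t-s}f)\leq CN_s(f)\qquad\text{for }0\leq s<t\leq T.
\end{equation}

Use \eqref{Dc} to write $c=c_1+c_2$, where $c_1$ is generated by $g$ and $\gamma c_0$, and $c_2$ by $u$. If $\gamma=1$, then by \eqref{DP} and H\"older's inequality the mean oscillation of $c_0$ on a ball of radius $r$ is at most $C(1+r)\eps$. Applying \eqref{annuli} to $c_0$ minus its mean over $B(x,\sqrt t)$, we get $\|\nabla e^{t\Delta}c_0\|_\infty\leq C\eps t^{-1/2}$. So for both values of $\gamma$,
\[
\|\nabla c_1(t)\|_\infty\leq C\eps t^{-1/2}.
\]
We also have
\begin{equation}\label{c2}
N_t(c_2(t))+N_t(\nabla c_2(t))+\sqrt t\,\|\nabla c_2(t)\|_\infty\leq CX(t).
\end{equation}
For $\gamma=1$ this follows from \eqref{Nt}, which even gives $N_t(\nabla c_2(t))\leq C\sqrt t\,X(t)$. For $\gamma=0$ it follows from Lemma \ref{lmG} and the bound $\int_0^\infty e^{-s}s^{-1/2}\min\{t^{-1},1+s^{-1}\}\,ds\leq Ct^{-1/2}$. Consequently,
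\[
N_s(\rho\nabla c)\leq N_s(u)\|\nabla c\|_\infty+N_s(\nabla c_1)+N_s(\nabla c_2)\leq Cs^{-1/2}\big(\eps+X(s)^2\big)+CX(s).
\]
Since $g$ solves the heat equation, \eqref{Drho} and \eqref{Nt} yield
\[
X(t)\leq C\big(\eps+X(t)^2\big)+C\int_0^t(t-s)^{-1/2}X(s)\,ds.
\]
The singular Gronwall inequality gives $X(t)\leq C(\eps+X(t)^2)$. By continuity, $X\leq C\eps$ if $\eps$ is small. Hence $T_{\max}>T$, and the bound on $\rho$ follows. The bound on $c$ follows from \eqref{c2}, from $g\leq b$, and from $e^{t\Delta}c_0\leq C_0K$ for $t\geq1$.

Finally, fix $x$ and let $z=h-h_0(x)$. Testing \eqref{PM} with $z\eta_1$ gives $\frac d{dt}\av{z^2}_1\leq C\av{z^2}_1$, and $\av{z^2}_1\leq C\eps^2$ at $t=0$. Lemma \ref{lmNash} with $r=1$ then gives $|z(x,t)|\leq C\eps$ for $1\leq t\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Put $b_1=(2b+1)/3$ and $b'=(b+2)/3$, and let $T_0$ be given by Theorem \ref{TH1} for the pair $b_1<b'$. Fix $t_1\geq1$ with $C_0Ke^{-t_1}\leq1$, and let $T\geq t_1+T_0$. If $\eps$ is small in terms of $T$, Lemma \ref{lmshort} gives $\rho\leq b_1$ on $[t_1,T]$ and $c(t_1)\leq2$. By Theorem \ref{TH1}, started at $t_1$, the solution is global, and $\rho\leq b'$ and $c\leq2$ for $t\geq t_1$. Now \eqref{shadow}, also started at $t_1$, gives
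\[
\|\rho(t)-h(t)\|_\infty\leq C\big((T-t_1)^{-1/2}+C_T\eps\big)^\sigma\qquad\text{for }t\geq T,
\]
with $C$ independent of $T$. For $1\leq t\leq T$ the left-hand side is at most $C_T\eps$. It suffices to choose first $T$ large and then $\eps$ small.
\end{proof}

The sharpness of the threshold comes from the instability found by Keller and Segel \cite{KS70}.

\begin{proposition}\label{sharp}
Let $\Omega_0$ be a smooth bounded domain, let $M>1$, and let $\Omega=R\,\Omega_0$ with $R$ large. There are smooth data with mean $M$, arbitrarily close to $(M,M)$ in $C^1$, whose solutions do not converge uniformly to $(M,M)$. Hence Theorem \ref{TH1} is false for $b>1$, and for $b=1$ no choice of $\eps$ in \eqref{small} ensures convergence to the mean in all dilates of $\Omega_0$.
\end{proposition}

\begin{proof}
For large $R$ we have $1+\lambda_1<M$. Let $\phi$ be an $L^2$-normalized eigenfunction for $\lambda_1$, and take $\rho_0=M+s\phi$ and $c_0=M+s\phi/(1+\lambda_1)$. The free energy $\F=\int(\rho\log\rho-\rho c+\frac12c^2+\frac12|\nabla c|^2)$ does not increase along solutions, and
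\[
\F(\rho_0,c_0)-\F(M,M)=\frac{s^2}2\Big(\frac1M-\frac1{1+\lambda_1}\Big)+O(s^3)<0
\]
for small $s\neq0$. Uniform convergence to $(M,M)$ would force $\liminf_{t\to\infty}\F\geq\F(M,M)$, which is impossible.

If $1<M<\min\{b,2\}$, these solutions stay below $b$ for any prescribed time when $s$ is small. This contradicts the conclusion of Theorem \ref{TH1}. For the last assertion take $h_0\equiv1$, $K=2$ and $M=1+\eps/2$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}

We first show that a single population of subcritical mass in the plane disperses within a controlled time. Its global existence is known \cite{CC08,Miz13,NO16}, and boundedness of radial solutions for $\gamma=1$ is proved in \cite{Hos26}. We need a statement that is uniform in the data, so we include a proof. It combines a modified entropy in the spirit of \cite{NO16} with the symmetrization used in \cite{SS01}.

\begin{proposition}\label{plane}
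Let $\Omega=\R^2$, $m<8\pi$ and $K\geq1$. There are $Z$ and $T_1$, depending only on $m$ and $K$, such that every solution with $\int\rho_0\leq m$ and $\|\rho_0\|_\infty+\gamma\|c_0\|_{W^{1,\infty}}\leq K$ is global, satisfies $\rho\leq Z$, and satisfies $\rho\leq1/4$ for $t\geq T_1$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $m$ and $K$. Write $c=v+\gamma e^{t(\Delta-1)}c_0$ and $\nabla c=\nabla v+\xi$. Then
\[
\gamma v_t=\Delta v-v+\rho,\qquad \gamma v(0)=0,\qquad v\geq0,\qquad |\xi|\leq Ke^{-t}.
\]
On compact subintervals of $[0,T_{\max})$ the drift $\nabla c$ is bounded. Hence mass is conserved, $\rho\in L^2_tH^1$, $v\in C_tH^1$ and $\gamma v_t\in L^2_tL^2$, which justifies the computations below.

\textbf{Step 1.} For $0<a\leq1/2$ put $n=\rho+a$, $\Phi_a(\rho)=n\log(n/a)-\rho$ and $q=\nabla\rho/n-\nabla v$. Define $\Phi_1$ by the same formula, so that $0\leq\Phi_1\leq\Phi_a$. Set
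\[
\F_a=\int\big(\Phi_a(\rho)-\rho v\big)+\frac12\|v\|_{H^1}^2,\qquad
D=\int n|q|^2+\gamma\|v_t\|_2^2,\qquad
Y=\int\Phi_1(\rho)+\frac12\|v\|_{H^1}^2.
\]
Since $\nabla\rho-\rho\nabla c=nq+a\nabla v-\rho\xi$,
\begin{equation}\label{Fa}
\frac{d\F_a}{dt}=-D-\int(a\nabla v-\rho\xi)\cdot q\leq-\frac D2+a\|\nabla v\|_2^2+mK^2e^{-2t}.
\end{equation}
Ruf's inequality \cite{Ruf05} states that $\int_{\R^2}(e^{4\pi z^2}-1)\leq C$ whenever $\|z\|_{H^1}^2=\int(|\nabla z|^2+z^2)\leq1$. Together with $\rho s\leq\Phi_1(\rho)+e^s-1$ for $s\geq0$, it gives $4\pi\int\rho z^2\leq\|z\|_{H^1}^2(\int\Phi_1(\rho)+C)$ for all $z\in H^1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{MT}
\int\rho|z|\leq\sqrt{\frac m{4\pi}}\,\|z\|_{H^1}\Big(\int\Phi_1(\rho)+C\Big)^{1/2}.
\end{equation}
In particular $\int\rho v\leq\sqrt{m/8\pi}\,(Y+C)$, and therefore $Y\leq C(\F_a+C)$. Also $\F_a(0)\leq m\log(1+K/a)$. Applying Gronwall's inequality to \eqref{Fa}, we find
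\begin{equation}\label{YD}
Y(t)+\int_0^tD\,ds\leq C\log\frac1a\qquad\text{for }t\leq2/a,\ t<T_{\max}.
\end{equation}

\textbf{Step 2.} These bounds control $\rho$ in the standard way \cite{NSY97}. We have
\[
\frac12\frac d{dt}\|\rho\|_2^2+\|\nabla\rho\|_2^2\leq\frac12\int\rho^3+\frac\gamma2\int\rho^2|v_t|+K\|\rho\|_2\|\nabla\rho\|_2.
\]
By the Gagliardo--Nirenberg inequality, $\int\rho^2|v_t|\leq C\|v_t\|_2\|\rho\|_2\|\nabla\rho\|_2$ and $\int\rho^3\leq C\|\nabla\rho\|_2^2\int(\rho-k)_+ +4k^2m$ for every $k>0$. By \eqref{YD}, $\int(\rho-k)_+$ is small if $k$ is large in terms of $a$. Thus $\frac d{dt}\|\rho\|_2^2\leq C(1+D)\|\rho\|_2^2+C_a$, and so $\|\rho\|_2\leq C_a$ for $t\leq2/a$.

It follows that $\|\nabla v\|_8\leq C_a$ and $\|\rho\nabla c\|_4\leq C_a(1+\|\rho\|_\infty^{3/4})$. Since $e^{s\Delta}\nabla\cdot$ maps $L^4$ to $L^\infty$ with norm $Cs^{-3/4}$, formula \eqref{Drho} shows that
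\begin{equation}\label{Za}
T_{\max}>2/a\qquad\text{and}\qquad\rho\leq Z(m,K,a)\quad\text{on }[0,2/a].
\end{equation}

\textbf{Step 3.} By \eqref{YD} there is $t_*\in(\frac1{2a},\frac1a)$ with $D(t_*)\leq Ca\log(1/a)$. From now on we work at time $t_*$, and $o(1)$ denotes quantities that tend to zero as $a\to0$, uniformly in the data. We claim that
\begin{equation}\label{vanish}
\sup_x\int_{B(x,1)}\rho=o(1).
\end{equation}
Write $v=v_1-v_2$, where $v_1=(1-\Delta)^{-1}\rho$ and $v_2=\gamma(1-\Delta)^{-1}v_t$. Then $\|\nabla v_2\|_{H^1}\leq C\sqrt D$, and
\begin{equation}\label{static}
\nabla\rho-\rho\nabla v_1=nq+a\nabla v-\rho\nabla v_2.
\end{equation}
By \eqref{MT} and \eqref{YD}, the $L^1$ norm of the right-hand side on a disc of fixed radius $r$ is at most $C_r\big(\sqrt{D(1+Y)}+a\sqrt Y\big)=o(1)$. We also recall that
\[
\nabla v_1(x)=-\frac1{2\pi}\int\chi(|x-y|)\frac{x-y}{|x-y|^2}\rho(y)\,dy,
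\]
where $\chi(s)=sK_1(s)$, with $K_1$ the modified Bessel function, decreases from $1$ to $0$.

By translation it is enough to estimate the mass of $B(0,1)$. Fix an integer $N\geq1$. One of the annuli $A=\{r\leq|x|<4r\}$ with $r=4^j$, $N\leq j<2N$, carries mass at most $m/N$. Choose $\psi\in C_c^\infty(B(0,4r))$ with $\psi=|x|^2$ on $B(0,r)$ and $|D^2\psi|\leq C$. Testing \eqref{static} with $-\nabla\psi$ and symmetrizing, we get for fixed $N$
\[
\int\rho\Delta\psi-\frac1{4\pi}\iint\chi(|x-y|)\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy=o(1).
\]
Let $m_r=\int_{B(0,r)}\rho$. The first integral is at least $4m_r-C/N$. In the second term, pairs of points in $B(0,r)$ contribute at most $m_r^2/(2\pi)$, and pairs with a point in $A$ at most $C/N$. Pairs with one point in $B(0,r)$ and the other outside $B(0,4r)$ contribute at most $C\chi(4^N)$, and the remaining pairs contribute nothing. Hence
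\[
4\Big(1-\frac m{8\pi}\Big)m_r\leq\frac CN+C\chi(4^N)+o(1).
\]
Letting $a\to0$ and then $N\to\infty$ proves \eqref{vanish}.

\textbf{Step 4.} Let $I=\int|\nabla\rho|^2/n$. Expanding the square in $\int n|q|^2$ gives
\[
I\leq D+2\int\nabla\rho\cdot\nabla v=D+2\int\rho(\rho-v-\gamma v_t)\leq2D+3\|\rho\|_2^2.
\]
On each unit square $Q$, the embedding $W^{1,1}(Q)\subset L^2(Q)$ gives
\[
\int_Q\rho^2\leq C\Big(\int_Qn\Big)\int_Q\Big(\frac{|\nabla\rho|^2}n+\rho\Big).
\]
Summing over a tiling and using \eqref{vanish}, we get $\|\rho\|_2^2\leq o(1)(I+m)$. Therefore $\|\rho\|_2=o(1)$, and $\|v\|_{H^1}\leq\|\rho\|_2+\sqrt D=o(1)$. Also $|\xi|\leq Ke^{-1/(2a)}$.

Thus, for a small $a=a(m,K)$, Theorem \ref{TH2} applies at time $t_*$ with $h_0=0$, $b=1/2$, $\delta=1/4$, and $K+1$ in place of $K$. So the solution is global, and $\rho\leq1/4$ for $t\geq t_*+1$. Together with \eqref{Za}, this proves the proposition with $T_1=2/a$.
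\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
All the domains $R\,\Omega_0$ share one constant $\Lambda$. Let $t_K,K'$ be given by Lemma \ref{lmloc}. Let $Z\geq K'$ and $T_1$ be given by Proposition \ref{plane} for $m$ and $K'$, and let $T_0$ be given by Theorem \ref{TH1} for $b=1/2$ and $b'=3/4$. Fix a continuous nonincreasing function $\omega$ with $\omega=Z+1$ on $[0,T_1+1]$ and $\omega=1/2$ on $[T_1+2,\infty)$. Put $T_2=T_1+2+\log(K+Z+1)$. We claim that if $L$ is large, then
\begin{equation}\label{barrier}
\|\rho(t)\|_\infty<\omega(t)\qquad\text{for }0\leq t\leq T_2+T_0.
\end{equation}
The claim implies the theorem. Indeed, it gives $c(T_2)\leq2$ by \eqref{Dc}, and $\rho\leq1/2$ on $[T_2,T_2+T_0]$, so Theorem \ref{TH1} applies from time $T_2$.

Suppose the claim fails. Then there are $R_j\geq L_j\to\infty$, corresponding solutions $(\rho_j,c_j)$, and first times $t_j\in(t_K,T_2+T_0]$ at which equality holds in \eqref{barrier}. Pick $x_j$ with $\rho_j(x_j,t_j)\geq\omega(t_j)-1/j$, and translate $x_j$ to the origin. Along a subsequence $t_j\to t_\infty$, and the domains converge locally smoothly to the plane or to a half-plane.

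The norms $\|\rho_j\|_\infty$ and $\|c_j\|_{W^{1,\infty}}$ are uniformly bounded on $[0,t_j]$, and by Lemma \ref{lmloc} for a fixed time beyond $t_j$. By interior and boundary regularity, a further subsequence converges locally smoothly on $(0,t_\infty]$ to a bounded solution $(\rho,c)$ with bounded $\nabla c$ and $\rho(0,t_\infty)=\omega(t_\infty)$. In the half-plane case the limit satisfies the Neumann conditions, and we extend it to $\R^2$ by even reflection.

We check that $\rho(t_K)$ has mass at most $m$. Let $\eta_r$ be the weight of Section 3, centered at $x_j$, with $r\geq1$. By \eqref{HK},
\[
|e^{s\Delta}\eta_r-\eta_r|+|\nabla e^{s\Delta}\eta_r|\leq C\eta_r/r\qquad\text{for }0<s\leq1.
\]
We integrate \eqref{Drho} against $\eta_r$, use $|\nabla c_j|\leq K'$ on $[0,t_K]$, and apply Gronwall's inequality. This gives
\[
\int\rho_j(t_K)\eta_r\leq e^{C/r}\int\rho_j(0)\eta_r\leq e^{C/r}\Big(\int_{B(x_j,L_j/2)}\rho_j(0)+K\int_{B(x_j,L_j/2)^c}\eta_r\Big).
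\]
The last integral tends to zero as $j\to\infty$. The one before it is at most $m$. In the half-plane case it is at most $m/2$ for large $j$, because $x_j$ then stays at bounded distance from the boundary. Letting $j\to\infty$ and then $r\to\infty$, we obtain $\int_{\R^2}\rho(t_K)\leq m$ in both cases.

Proposition \ref{plane}, started at time $t_K\leq1$, now shows that $\rho\leq Z$ for $t\geq t_K$ and $\rho\leq1/4$ for $t\geq T_1+1$. Hence $\rho(0,t_\infty)<\omega(t_\infty)$, a contradiction. This proves \eqref{barrier}.
\end{proof}

\end{document}
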